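\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\un}{\underline{n}}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\aff}[1]{L_{\widehat{#1}}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title[Level-Rank Duality by a Weight Estimate]{Free Fermions, a Weight
Estimate, and Level-Rank Duality for Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l=l_1+\cdots+l_s$ be a sum of positive integers. Jiang and Lin proved that
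the commutant of the diagonal subalgebra $L_{\widehat{\mathfrak{sl}_n}}(l,0)$ in
$L_{\widehat{\mathfrak{sl}_n}}(l_1,0)\otimes\cdots\otimes
L_{\widehat{\mathfrak{sl}_n}}(l_s,0)$ is isomorphic to the commutant in
$L_{\widehat{\mathfrak{sl}_l}}(n,0)$ of the Levi subalgebra with blocks of sizes
$l_1,\dots,l_s$. We give a short elementary proof. The main step is to compute
the commutant of $\mathfrak{gl}_l$ in the Fock space of $nl$ pairs of free
fermions. This commutant is usually read off from the level-rank branching rule.
We obtain it from one inequality, which follows from the exclusion principle and
the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For integers $n\geq 2$ and $l\geq 1$, let $\aff{\fsl_n}(l,0)$ be the simple
affine vertex operator algebra of $\fsl_n$ at level $l$. The diagonal action of
$\widehat{\fsl_n}$ embeds it in $\aff{\fsl_n}(1,0)^{\otimes l}$. Its
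multiplicity space in this tensor power is its commutant, and is again a vertex
operator algebra. We write $C_V(U)$ for the commutant of $U$ in $V$. The
following result was obtained independently by Lam \cite{La} and by Jiang and
Lin \cite{JL}.

\begin{theorem}\label{thm:1.1}
Let $\fh$ be the diagonal Cartan subalgebra of $\fsl_l$, and let
$\aff{\fh}(n,0)$ be the subalgebra that it generates in $\aff{\fsl_l}(n,0)$.
There is an isomorphism of vertex operator algebras
\[
C_{\aff{\fsl_n}(1,0)^{\otimes l}}\big(\aff{\fsl_n}(l,0)\big)\cong
C_{\aff{\fsl_l}(n,0)}\big(\aff{\fh}(n,0)\big).
\]
\end{theorem}

The right hand side is the parafermion vertex operator algebra $K(\fsl_l,n)$.

\subsection{}
The tensor factors may also have arbitrary positive integral levels. For a
composition $\ul=(l_1,\dots,l_s)$ of $l$, put
\[
\aff{\fsl_n}(\ul,0)=\aff{\fsl_n}(l_1,0)\otimes\cdots\otimes\aff{\fsl_n}(l_s,0),
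\qquad
\fl_{\ul}=\fsl_l\cap(\fgl_{l_1}\oplus\cdots\oplus\fgl_{l_s}).
\]
The diagonal $\fsl_n$ generates a copy of $\aff{\fsl_n}(l,0)$ in
$\aff{\fsl_n}(\ul,0)$, and the Levi subalgebra $\fl_{\ul}$ generates a
subalgebra $\aff{\fl_{\ul}}(n,0)$ of $\aff{\fsl_l}(n,0)$. The main theorem of
\cite{JL} reads as follows. Theorem~\ref{thm:1.1} is the case
$\ul=(1,\dots,1)$.

\begin{theorem}\label{thm:1.2}
For every $n\geq 2$ and every composition $\ul$ of $l$, there is an isomorphism
of vertex operator algebras
\[
C_{\aff{\fsl_n}(\ul,0)}\big(\aff{\fsl_n}(l,0)\big)\cong
C_{\aff{\fsl_l}(n,0)}\big(\aff{\fl_{\ul}}(n,0)\big).
\]
\end{theorem}

The purpose of this paper is to give an elementary proof of these theorems.

\subsection{}
The argument of \cite{JL} takes place in lattice vertex operator algebras. It
uses explicit generators of weights two and three, structure theorems for
parafermion algebras, and earlier results on $\fsl_2$. Arakawa, Creutzig and
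Linshaw \cite{ACL} found a shorter derivation, written for $s=2$, which realizes
both cosets in the Fock space $F$ of $nl$ pairs of free fermions. Xu \cite{X}
had used a similar device for conformal nets. This derivation takes as known the
equality
\begin{equation}\label{eq:key}
C_F(\fgl_l)=\aff{\fsl_n}(l,0),
\end{equation}
and the difficulty of the theorem is then contained in \eqref{eq:key}.

The equality \eqref{eq:key} is part of the level-rank branching rule for $F$,
discovered by Frenkel \cite{Fr}; see also \cite{NT}. Hasegawa \cite{Ha} proved
this rule by character identities, and Ostrik and Sun \cite{OS} by a dimension
count in modular tensor categories. Recently Hu, Huang, Li and Qi \cite{HHLQ}
gave a proof without characters. They determine all joint highest weight vectors
by combining finite dimensional duality theory with the action of the Virasoro
algebra. In a different direction, Linshaw and Song \cite{LS} computed
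$C_F(\fgl_l)$ by the invariant theory of arc spaces.

\subsection{}
We follow \cite{ACL} in passing from \eqref{eq:key} to Theorem~\ref{thm:1.2}.
Our contribution is a direct proof of \eqref{eq:key}, which goes as follows.
Suppose that the quotient $C_F(\fgl_l)/\aff{\fsl_n}(l,0)$ is nonzero. Let $d>0$
be its lowest degree, and let $\la$ be a highest weight for $\fsl_n$ in that
degree. The Sugawara formula gives
\[
(\la,\la+2\rho)=2(n+l)\,d.
\]
On the other hand, an inspection of monomials shows that every weight of $F$ in
degree $d$ satisfies
\[
(\la,\la+2\rho)\leq 2(n+l-1)\,d.
\]
This is a contradiction.

Constraining a branching problem by an equality of conformal weights is a
classical method \cite{KW}. Among the proofs mentioned above, that of
\cite{HHLQ} is the closest to ours, in that it also relies on the Virasoro
action. The point here is that, for the commutant, the elementary bound above is
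already enough. We need no branching rule, character formula, tensor category or
invariant theory, and no rationality theorem. The only facts taken from the
literature are the free fermion, Sugawara and coset constructions.

\subsection{}
These constructions are recalled in Section 2. Section 3 contains the proof of
\eqref{eq:key}, and Section 4 the proof of Theorems~\ref{thm:1.1}
and~\ref{thm:1.2}. In Section 5 we note a form of Theorem~\ref{thm:1.2} that is
symmetric in the level and the rank.

\section{Preliminaries}

\subsection{}
Let $V=\bigoplus_{d\geq0}V_d$ be a vertex operator algebra or superalgebra with
$V_0=\C\vac$ and conformal vector $\w$. We call $d$ the \emph{degree}, and
reserve the word \emph{weight} for Lie algebra weights. For $x\in V_1$ write
$Y(x,z)=\sum_{m\in\Z}x(m)z^{-m-1}$. A subspace $\fa\subseteq V_1$ generates a
vertex subalgebra $\langle\fa\rangle$, whose commutant is
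\begin{equation}\label{eq:commutant}
C_V(\fa)=\{v\in V\mid x(m)v=0\text{ for all }x\in\fa,\ m\geq0\}.
\end{equation}
It is annihilated by the nonnegative modes of every vector of
$\langle\fa\rangle$ \cite[\S3.11]{LL}.

Suppose that $\fa$ is either $\fsl_n$ with its trace form, or an abelian Lie
algebra with a nondegenerate symmetric form. Suppose also that its modes satisfy
\[
[x(m),y(m')]=[x,y](m+m')+m\kappa\,(x,y)\,\delta_{m+m',0}
\]
for some level $\kappa>0$. Choose dual bases $\{u_\alpha\}$ and $\{u^\alpha\}$
of $\fa$. The conformal vector of $\langle\fa\rangle$ is the Sugawara vector
\[
\w_{\fa}=\frac{1}{2(\kappa+h^\vee)}\sum_\alpha u_\alpha(-1)u^\alpha,
\]
where $h^\vee=n$ for $\fsl_n$ and $h^\vee=0$ in the abelian case. It does not
depend on the bases. For an orthogonal direct sum of such Lie algebras,
$\w_\fa$ is the sum of the vectors of the summands. If $L(1)\fa=0$, as will
always be the case, then the conformal vector of $C_V(\fa)$ is $\w-\w_\fa$
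\cite{FZ}, \cite[Theorem 3.11.12]{LL}.

For $\fa=\fsl_n$, the degree zero mode of $\w_{\fsl_n}$ is
\begin{equation}\label{eq:sugawara}
L'(0)=\frac{1}{2(\kappa+n)}
\Big(\Omega+2\sum_{m>0}\sum_\alpha u_\alpha(-m)u^\alpha(m)\Big),
\qquad \Omega=\sum_\alpha u_\alpha(0)u^\alpha(0);
\end{equation}
see \cite[\S12.8]{K1}. On a highest weight vector for $\fsl_n$ of weight
$\la=(\la_1,\dots,\la_n)$, normalized by $\sum_i\la_i=0$, the Casimir operator
$\Omega$ acts by
\begin{equation}\label{eq:casimir}
(\la,\la+2\rho)=\sum_{i=1}^n\la_i(\la_i+n+1-2i).
\end{equation}
It is convenient to allow $n=1$, with $\fsl_1=0$, $\w_{\fsl_1}=0$ and
$\aff{\fsl_1}(\kappa,0)=\C\vac$.

\subsection{}
Next we recall the charged free fermions \cite{FF}, \cite{K2}. Fix $n,l\geq1$,
and let $P$ be the set of pairs $ia$ with $1\leq i\leq n$ and $1\leq a\leq l$.
Consider the Clifford algebra with generators $\psi_p(r)$ and $\psi_p^*(r)$, for
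$p\in P$ and $r\in\frac12+\Z$, in which
\[
[\psi_p(r),\psi_q^*(r')]_+=\delta_{pq}\delta_{r+r',0}
\]
and all other anticommutators of generators vanish. Its Fock module $F=F(n,l)$
is generated by a vector $\vac$ killed by the generators with $r>0$. As a vector
space, $F$ is the exterior algebra on the generators with $r<0$. We abbreviate
$\psi_p=\psi_p(-\frac12)$ and $\psi_p^*=\psi_p^*(-\frac12)$. Then $F$ is a
vertex operator superalgebra with conformal vector
\begin{equation}\label{eq:omega}
\w=\frac12\sum_{p\in P}
\big(\psi_p(-\tfrac32)\psi_p^*+\psi_p^*(-\tfrac32)\psi_p\big)\vac,
\end{equation}
and $\psi_p(-r)$, $\psi_p^*(-r)$ raise the degree by $r$. In particular each
$F_d$ is finite dimensional, and $F_0=\C\vac$.

We identify the matrix unit $e_{pq}\in\fgl_{nl}$ with
$\psi_p\psi_q^*\vac\in F_1$. Its modes
$e_{pq}(m)=\sum_r{:}\psi_p(r)\psi_q^*(m-r){:}$ satisfy
\begin{equation}\label{eq:action}
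[e_{pq}(m),\psi_{p'}(r)]=\delta_{qp'}\psi_p(m+r),\qquad
[e_{pq}(m),\psi^*_{q'}(r)]=-\delta_{pq'}\psi^*_q(m+r),
\end{equation}
and they represent $\widehat{\fgl_{nl}}$ at level $1$ with respect to the trace
form. The factorization $\C^{nl}=\C^n\otimes\C^l$ gives subalgebras $\fgl_n$ and
$\fgl_l$ of $\fgl_{nl}$, with respective matrix units
\[
E_{ij}=\sum_{a=1}^l e_{ia,ja},\qquad E'_{ab}=\sum_{i=1}^n e_{ia,ib}.
\]
They act at levels $l$ and $n$, and they share the identity matrix
$I=\sum_iE_{ii}=\sum_aE'_{aa}$. Since $\tr(x\otimes y)=\tr x\,\tr y$, the modes
of $\fsl_n$ commute with those of $\fgl_l$. The whole construction is symmetric
in $n$ and $l$. The following lemma is standard.

\begin{lem}\label{lem:simple}
In $F$ we have $\langle\fsl_n\rangle\cong\aff{\fsl_n}(l,0)$ and
$\langle\fsl_l\rangle\cong\aff{\fsl_l}(n,0)$.
\end{lem}

\begin{proof}
Give $F$ the positive definite Hermitian form in which the monomial basis is
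orthonormal. The adjoint of $\psi_p(r)$ is $\psi_p^*(-r)$, so the adjoint of
$E_{ij}(m)$ is $E_{ji}(-m)$. Now $U=\langle\fsl_n\rangle$ is a quotient of the
universal affine vertex algebra of level $l$. A proper graded
$\widehat{\fsl_n}$-submodule $N$ of $U$ is orthogonal to $\vac$. Its orthogonal
complement in $U$ is therefore a submodule containing $\vac$, and so equals $U$.
Thus $N=0$, and $U$ is the simple quotient. The second assertion follows by
symmetry.
\end{proof}

From now on we regard these isomorphisms as identifications.

\section{Level-Rank Duality for Free Fermions}

In this section $n,l\geq 1$ are arbitrary. The first lemma is the well-known
fact that $\fsl_n\oplus\fgl_l$ is conformally embedded in $F$ (see, for example,
\cite{NT}). We include a direct verification.

\begin{lem}\label{lem:conformal}
$\w=\w_{\fsl_n}+\w_{\fsl_l}+\w_{\C I}=\w_{\fsl_n}+\w_{\fgl_l}$.
\end{lem}

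\begin{proof}
By \eqref{eq:action},
\[
e_{pq}(-1)e_{p'q'}=\psi_p\psi_q^*\psi_{p'}\psi_{q'}^*\vac
+\delta_{qp'}\,\psi_p(-\tfrac32)\psi_{q'}^*\vac
+\delta_{pq'}\,\psi_q^*(-\tfrac32)\psi_{p'}\vac .
\]
Summing and using \eqref{eq:omega}, we get
\begin{align*}
\sum_{i,j}E_{ij}(-1)E_{ji}
&=\sum_{i,j,a,b}\psi_{ia}\psi^*_{ja}\psi_{jb}\psi^*_{ib}\vac+2n\,\w,\\
\sum_{a,b}E'_{ab}(-1)E'_{ba}
&=\sum_{i,j,a,b}\psi_{ia}\psi^*_{ib}\psi_{jb}\psi^*_{ja}\vac+2l\,\w.
\end{align*}
The quartic terms differ by the exchange of two anticommuting factors, so the
right hand sides add up to $2(n+l)\w$. Since $\w_{\C I}=\frac1{2nl}I(-1)I$, the
left hand sides add up to
\[
2(n+l)(\w_{\fsl_n}+\w_{\fsl_l})+\Big(\frac1n+\frac1l\Big)I(-1)I
=2(n+l)(\w_{\fsl_n}+\w_{\fsl_l}+\w_{\C I}).\qedhere
\]
\end{proof}

By \eqref{eq:action}, the operators $E_{11}(0),\dots,E_{nn}(0)$ are diagonal in
the monomial basis of $F$. Their joint eigenvalues are the $\fgl_n$-weights of
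$F$. They satisfy the following estimate.

\begin{lem}\label{lem:estimate}
Every $\fgl_n$-weight $\la=(\la_1,\dots,\la_n)$ of $F_d$ satisfies
\[
\sum_{i=1}^n\la_i(\la_i+n+1-2i)\leq 2(n+l-1)\,d.
\]
\end{lem}

\begin{proof}
Take a monomial of degree $d$ and weight $\la$. Suppose that it has $N_{ia}$
factors of the form $\psi_{ia}(-r)$ and $N^*_{ia}$ factors of the form
$\psi^*_{ia}(-r)$. Put $c_{ia}=N_{ia}-N^*_{ia}$, so that $\la_i=\sum_a c_{ia}$.
No factor is repeated, and the sum of $N$ distinct positive elements of
$\frac12+\Z$ is at least $\frac12+\frac32+\cdots+(N-\frac12)=N^2/2$. Hence
\[
\sum_{i,a}c_{ia}^2\leq\sum_{i,a}\big(N_{ia}^2+(N^*_{ia})^2\big)\leq 2d.
\]
We have $\la_i^2\leq l\sum_a c_{ia}^2$ by the Cauchy--Schwarz inequality, and
$|\la_i|\leq\sum_a c_{ia}^2$ because the $c_{ia}$ are integers. Since
$|n+1-2i|\leq n-1$, it follows that
\[
\sum_i\la_i(\la_i+n+1-2i)\leq\sum_i\la_i^2+(n-1)\sum_i|\la_i|
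\leq 2ld+2(n-1)d.\qedhere
\]
\end{proof}

We can now prove \eqref{eq:key}.

\begin{theorem}\label{thm:fermion}
$C_F(\fgl_l)=\aff{\fsl_n}(l,0)$ and $C_F(\fgl_n)=\aff{\fsl_l}(n,0)$.
\end{theorem}

\begin{proof}
By symmetry it suffices to prove the first equality. Put $C=C_F(\fgl_l)$ and
$U=\langle\fsl_n\rangle$. The modes of $\fsl_n$ commute with those of $\fgl_l$,
so $C$ is a graded $\widehat{\fsl_n}$-submodule of $F$ containing $U$. Both
$I(0)$ and the degree zero mode of $\w_{\fgl_l}$ vanish on $C$. By
Lemma~\ref{lem:conformal}, the grading of $C$ is therefore given by the operator
$L'(0)$ of \eqref{eq:sugawara}, with $\kappa=l$. The same is then true of the
$\widehat{\fsl_n}$-module $C/U$.

Suppose that $C/U\neq0$, and let $d$ be its lowest degree. Then $d>0$, because
$F_0=\C\vac\subseteq U$. The space $C_d/U_d$ is a nonzero subquotient of the
finite dimensional $\fgl_n$-module $F_d$. Choose in it a highest weight vector
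$v$, of weight $\la$. Then $\la$ is a weight of $F_d$, and $\sum_i\la_i=0$ since
$I(0)v=0$. By the minimality of $d$, we have $x(m)v=0$ in $C/U$ for all
$x\in\fsl_n$ and $m>0$. Thus \eqref{eq:sugawara} gives
$2(n+l)\,d\,v=\Omega v$. By \eqref{eq:casimir} and Lemma~\ref{lem:estimate},
\[
2(n+l)\,d=\sum_{i=1}^n\la_i(\la_i+n+1-2i)\leq 2(n+l-1)\,d.
\]
This is impossible for $d>0$. Hence $C=U$.
\end{proof}

\section{Level-Rank Duality for General Compositions}

Let $\ul=(l_1,\dots,l_s)$ be a composition of $l$, and let $F=F(n,l)$. As in
\cite{ACL}, we apply Theorem~\ref{thm:fermion} to each block, and then compute
one commutant in two ways. Inside $\fgl_l$ we have
\begin{equation}\label{eq:levi}
\fl_{\ul}\oplus\C I=\fgl_{l_1}\oplus\cdots\oplus\fgl_{l_s},
\end{equation}
and both sums are orthogonal for the trace form.

\begin{lem}\label{lem:blocks}
We have $C_F(\fl_{\ul}\oplus\C I)=\aff{\fsl_n}(\ul,0)$. Under this
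identification, the diagonal $\fsl_n$ is the subalgebra $\fsl_n\subseteq F_1$,
and the conformal vector of the tensor product is
$\w-\w_{\fl_{\ul}}-\w_{\C I}$.
\end{lem}

\begin{proof}
Group the fermions according to the block that contains the index $a$. This
gives a tensor product decomposition of vertex operator superalgebras
\[
F=F(n,l_1)\otimes\cdots\otimes F(n,l_s).
\]
The block $\fgl_{l_k}$ acts only on the $k$th factor, where it acts as in
Section 2. The joint kernel of operators acting on separate tensor factors is
the tensor product of the joint kernels in the factors. So
\eqref{eq:commutant}, \eqref{eq:levi} and Theorem~\ref{thm:fermion} give
\[
C_F(\fl_{\ul}\oplus\C I)=\bigotimes_{k=1}^s C_{F(n,l_k)}(\fgl_{l_k})
=\bigotimes_{k=1}^s\aff{\fsl_n}(l_k,0).
\]
The factors are even, so this is the ordinary tensor product of vertex algebras.
Each $E_{ij}$ is the sum of the corresponding vectors of the factors, so
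$\fsl_n$ is embedded diagonally. Finally, Lemma~\ref{lem:conformal}, applied to
each $F(n,l_k)$, shows that the conformal vectors of the
$\aff{\fsl_n}(l_k,0)$ add up to $\w-\sum_k\w_{\fgl_{l_k}}$. By \eqref{eq:levi},
this equals $\w-\w_{\fl_{\ul}}-\w_{\C I}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1.1} and~\ref{thm:1.2}]
Since $\fgl_n=\fsl_n\oplus\C I$, formula \eqref{eq:commutant} gives
\[
C_F(\fl_{\ul}\oplus\C I)\cap C_F(\fsl_n)
=C_F(\fsl_n\oplus\C I\oplus\fl_{\ul})
=C_F(\fgl_n)\cap C_F(\fl_{\ul}).
\]
By Lemma~\ref{lem:blocks}, the left hand side is
$C_{\aff{\fsl_n}(\ul,0)}(\aff{\fsl_n}(l,0))$. By Theorem~\ref{thm:fermion}, the
right hand side is $C_{\aff{\fsl_l}(n,0)}(\aff{\fl_{\ul}}(n,0))$. Thus the two
commutants are the same vertex subalgebra of $F$. Their conformal vectors are
\[
(\w-\w_{\fl_{\ul}}-\w_{\C I})-\w_{\fsl_n}
\qquad\text{and}\qquad
\w_{\fsl_l}-\w_{\fl_{\ul}},
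\]
and these are equal by Lemma~\ref{lem:conformal}. This proves
Theorem~\ref{thm:1.2}. For $\ul=(1,\dots,1)$ we have $\fl_{\ul}=\fh$, and we
obtain Theorem~\ref{thm:1.1}.
\end{proof}

\section{Reciprocity}

The argument of Section 4 allows a Levi subalgebra on each side. Let $\un$ be a
composition of $n$. Define $\fl_{\un}\subseteq\fsl_n$ and
$\aff{\fsl_l}(\un,0)$ as in the introduction, with $n$ and $l$ exchanged.

\begin{theorem}\label{thm:symmetric}
For all compositions $\un$ of $n$ and $\ul$ of $l$, there is an isomorphism of
vertex operator algebras
\[
C_{\aff{\fsl_n}(\ul,0)}\big(\aff{\fl_{\un}}(l,0)\big)\cong
C_{\aff{\fsl_l}(\un,0)}\big(\aff{\fl_{\ul}}(n,0)\big),
\]
where both Levi subalgebras are embedded diagonally.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:blocks}, the left hand side is
$C_F(\fl_{\un}\oplus\C I\oplus\fl_{\ul})$, with conformal vector
$\w-\w_{\fl_{\un}}-\w_{\C I}-\w_{\fl_{\ul}}$. The same lemma, with $n$ and $l$
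exchanged, gives the same description of the right hand side.
\end{proof}

The case $\un=(n)$ is Theorem~\ref{thm:1.2}. When all parts of both compositions
equal $1$, the two sides are the lattice vertex operator algebras
$V_{N_n^l}$ and $V_{\widetilde N_l^n}$ that are compared in \cite{JL}.

\end{document}
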